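\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[$\Z_k$-smooth approximation by transversality and coarea]{$\Z_k$-smooth approximation of mod $k$ cycles\\ by transversality and coarea}
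\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caldini and Skorobogatova proved that a mod $k$ integral cycle of high codimension in a closed oriented Riemannian manifold is a limit, in flat norm and in area, of $\Z_k$-submanifolds with singularities of codimension 5, and that no such singularities are needed if its homology class contains a $\Z_k$-submanifold. We give a short proof of their theorem. It uses no classifying spaces, spectra or homotopy groups, and no squeezing deformations. It also gives the second assertion in every codimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main theorem}

This article concerns the approximation of cycles with coefficients in $\Z_k=\Z/k\Z$ by smooth objects. The appropriate objects are the $\Z_k$-manifolds of Morgan and Sullivan \cite{MS}: oriented manifolds in which $k$ labeled sheets may meet along a stratum of codimension one. Caldini and Skorobogatova \cite{CS} recently proved an optimal approximation theorem of this kind. Their proof combines stable homotopy theory with mod $k$ versions of the geometric constructions of \cite{ABCD}, which suggests the following question.

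\begin{question}
Can the approximation be built directly, from transversality and the classical theory of currents?
\end{question}

We show that it can, given the fact that closed oriented manifolds of dimension 1, 2 and 3 are boundaries. The result is \cite[Theorem 1.1]{CS}, with the codimension assumption removed from part (3). Throughout, $m,n\geq1$ and $k\geq2$ are integers, and $\K^j$ is the $j$-skeleton of a triangulation $\K$ (empty if $j<0$).

\begin{thm}\label{t:1}
Let $\M$ be a connected smooth closed oriented Riemannian manifold of dimension $m+n$, let $T$ be an integral cycle mod $k$ in a class $\tau\in H_m(\M,\Z_k)$, and let $\eps>0$. If $n\geq\min\{5,m+1\}$, there are a smooth triangulation $\K$ of $\M$ and an $m$-dimensional $\Z_k$-submanifold $\Sigma$ of $\M\setminus\K^{m-5}$ such that:
\begin{enumerate}
\item $\Ha^m(\Sigma)\leq\Mass(T)+\eps$;
\item $\cur\Sigma$ is an integral cycle mod $k$ homologous to $T$, and $\cur\Sigma-T=\partial S$ for an integral current $S$ mod $k$ in $\M$ with $\Mass(S)<\eps$.
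\end{enumerate}
Moreover, for every $n\geq1$:
\begin{enumerate}
\item[(3)] if $\tau$ is represented by a $\Z_k$-submanifold of $\M$, then (1) and (2) hold for a $\Z_k$-submanifold $\Sigma$ of $\M$.
\end{enumerate}
\end{thm}

\begin{remark}
For the sharpness of the codimension 5, and for examples in which $\Sigma$ cannot stay near the support of $T$, see \cite[Sections 5 and 6]{CS}. We do not revisit these results.
\end{remark}

\subsection{A corollary of the main result}

Part (3) answers \cite[Question 1]{CS} in all codimensions. In particular, it removes the codimension assumption from the corresponding statement on Lavrentiev gaps.

\begin{corollary}
If $\tau\in H_m(\M,\Z_k)$ contains a $\Z_k$-submanifold of $\M$, then the infimum of the volumes of such submanifolds is the least mass of an integral cycle mod $k$ in $\tau$.
\end{corollary}

\subsection{Overview of the proof}

We first replace $T$ by a simplicial cycle $P=\sum\theta_\sigma\cur\sigma$ of a triangulation $\K$. Barycentric coordinates give a projection $b$ of $\M\setminus\K^{m-1}$ onto the dual $n$-skeleton $L$. If we mark $\theta_\sigma$ points near the center of the cell dual to $\sigma$, their preimage under $b$ is a multiplicity one cycle close to $P$. Two steps turn it into a $\Z_k$-submanifold.

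\smallskip
\noindent\emph{Extension.} We attach a cylinder $L\times[0,1]$ to the dual $(n+4)$-skeleton, or to $\M$ for part (3), and place the resulting complex $Y$ in a Euclidean space. One simplex at a time, we extend the marked points at the free end of the cylinder to a $\Z_k$-submanifold $Z$ of codimension $n$ near $Y$. This only requires filling $\Z_k$-manifolds of dimension at most 3.

\smallskip
\noindent\emph{Averaging.} An explicit formula modifies $b$ near $\K^{m-1}$ into a map to $Y$ defined on $\M\setminus\K^{m-5}$, or on $\M$ for part (3). Its gradient is at most $C/\operatorname{dist}(\cdot,\K^{m-1})$. This function lies in $L^n$, because $\K^{m-1}$ has codimension $n+1$. We smooth the map and let $\Sigma$ be the preimage of a translate of $Z$. For a suitable translate, $\Sigma$ is embedded by transversality, and the modification adds little volume by the coarea formula.

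\medskip
\noindent\textbf{Differences with the original proof.}
The argument in \cite{CS} is the only earlier proof we know. Its geometric part smooths $P$ away from $\K^{m-2}$ and uses the squeezing lemma of \cite[Proposition 4.3]{ABCD}. Here one coarea estimate replaces both, and also shows that $\Sigma$ has finite volume near its singular set. Its topological part uses a Thom criterion for $\Z_k$-manifolds, a Borel--Moore version of that criterion, the 4-equivalence $MSO\wedge M\Z_k\to H\Z_k$, and a comparison between stable and unstable classifying spaces. These are replaced by Lemma \ref{l:fill} and Proposition \ref{p:extend}. The vanishing of the oriented bordism groups $\Omega_1,\Omega_2,\Omega_3$ underlies both proofs, but we apply it directly to manifolds, and part (3) does not need it.

\medskip
\noindent\textbf{Previous literature.}
Smooth approximation with area control is due to Almgren, Browder, Caldini and De Lellis \cite{ABCD} for integral cycles, and to Caldini \cite{Cal} for unoriented ones. From these papers and \cite{CS} we keep the reduction to a simplicial cycle, the use of dual skeleta, and Thom's idea \cite{Thom} of producing submanifolds as transverse preimages. Extending a submanifold over successive simplices is a geometric form of obstruction theory, as in \cite{BRS,Sul}, and the embedding argument in Lemma \ref{l:fill} is Whitney's. Averaging over translations goes back to Federer and Fleming \cite{FF} and to Hardt, Kinderlehrer and Lin \cite{HKL}. It is combined with the coarea formula in the study of singularities of Sobolev maps \cite{ABO,CO}, where gradient bounds by the inverse distance to a skeleton are also standard. The principle that topological constraints can be met near a lower dimensional set, at no cost in area, appears in White's work on homotopy classes of maps \cite{W84}.

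\smallskip
Section \ref{s:prelim} fixes notation and proves the extension result. Section \ref{s:GMT} contains the simplicial approximation and the coarea estimate. Theorem \ref{t:1} is proved in Section \ref{s:proof}.

\section{Notation and preliminary results}\label{s:prelim}

A smooth triangulation of $\M$ is a homeomorphism from a finite simplicial complex onto $\M$ that embeds each closed simplex smoothly. It is bi-Lipschitz, and its linear subdivisions are again smooth triangulations. We write $B_\rho$ for the open Euclidean ball of radius $\rho$ about the origin. Transversality, collars and tubular neighborhoods are used as in \cite{Hirsch}.

\subsection{Integral currents mod $k$}

We follow \cite[4.2.26]{Fed}. A current mod $k$ is integral if it and its boundary are rectifiable mod $k$; by \cite{Young} this agrees with the convention of \cite{CS}. Its mass $\Mass$ is that of a rectifiable representative with multiplicities at most $k/2$. We use four classical facts.

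\begin{enumerate}
\item[(F1)] \emph{Polyhedral approximation} \cite[4.1.24, 4.2.21]{Fed}. Let $T$ be an integer rectifiable current with compact support in an open subset $U$ of a Euclidean space, and let $\eta>0$. Then $T=P+R+\partial S$ with $P$ polyhedral and $R,S$ rectifiable, all supported in $U$, where $\Mass(P)\leq\Mass(T)+\eta$ and $\Mass(R)+\Mass(S)\leq\eta$.

\item[(F2)] \emph{Deformation theorem} \cite[$(4.2.9)^\nu$]{Fed}. Let $R$ be an integral current mod $k$ in $\R^q$ with polyhedral boundary, and let $h>0$. Then $R=R'+\partial S$ mod $k$, with $R'$ polyhedral and $S$ integral, both supported within distance $Ch$ of the support of $R$, and
\[
\Mass(R')\leq C\big(\Mass(R)+h\,\Mass(\partial R)\big),\qquad \Mass(S)\leq Ch\,\Mass(R),\qquad C=C(q).
\]

\item[(F3)] \emph{Isoperimetric inequality} (\cite[$(4.2.10)^\nu$]{Fed}, followed by a neighborhood retraction onto $\M$). An $m$-dimensional integral cycle $R$ mod $k$ in $\M$ of sufficiently small mass bounds an integral current $S$ mod $k$ in $\M$ with $\Mass(S)\leq C\,\Mass(R)^{(m+1)/m}$, where $C$ is independent of $R$.

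\item[(F4)] \emph{Support theorem} \cite{W99}. A flat $j$-chain mod $k$ whose support is $\Ha^j$-null is zero.
\end{enumerate}

\subsection{$\Z_k$-smooth manifolds}

We use the notions of \cite[Section 2.3]{CS}.

\begin{definition}
Let $\widetilde Z$ be an oriented smooth manifold, possibly noncompact, whose oriented boundary is identified with $\delta Z\times\{1,\dots,k\}$. Gluing the $k$ copies of $\delta Z$ together gives a \emph{$\Z_k$-manifold} $Z$, with \emph{Bockstein} $\delta Z$. A map on $Z$ is \emph{smooth}, or an \emph{immersion}, if its lift to $\widetilde Z$ is. A \emph{$\Z_k$-submanifold} of a manifold $X$ is a $\Z_k$-manifold with a proper injective immersion into $X$. We identify it with its image. When we say that two of them coincide on an open set, this includes the orientations and the labels of the sheets.
\end{definition}

All ambient manifolds are oriented, so orienting a submanifold amounts to orienting its normal bundle. A smooth map $g:X'\to X$ is \emph{transverse} to $Z\subset X$ if it is transverse both to the immersion $\iota:\widetilde Z\to X$ and to $\delta Z$. Since $\iota$ is proper, the points where $g$ is transverse to $Z$ form an open set. If $g$ is transverse to $Z$, then
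\[
\{(x,z)\in X'\times\widetilde Z: g(x)=\iota(z)\}
\]
is a manifold with boundary $g^{-1}(\delta Z)\times\{1,\dots,k\}$, and its projection to $X'$ is a proper immersion. Hence $g^{-1}(Z)$, with the pulled back normal orientation, is a $\Z_k$-submanifold of $X'$ of the same codimension.

Recall that every closed oriented manifold of dimension 1, 2 or 3 bounds a compact oriented manifold; see \cite[Th\'eor\`eme IV.13]{Thom} (dimension 3 is due to Rokhlin). Set
\[
j_n:=\max\{1,\min\{4,n-1\}\}.
\]

\begin{lem}[Filling]\label{l:fill}
Let $1\leq j\leq j_n$ and $d=n+j$. Let $Z$ be a $j$-dimensional $\Z_k$-submanifold of a neighborhood of $\R^d\setminus B_\rho$, transverse to $\partial B_\rho$. If $j=1$, assume that the signed count of $Z\cap\partial B_\rho$ is divisible by $k$. Then some $\Z_k$-submanifold of $\R^d$ coincides with $Z$ outside a compact set.
\end{lem}

\begin{proof}
We first find a compact $\Z_k$-manifold $U$ with boundary $V:=Z\cap\partial B_\rho$. If $j=1$, join pairs of points of opposite sign by arcs until all remaining points have the same sign, and cone these off in groups of $k$. When $n=j=1$ this can be done disjointly in the disc $B_\rho$, by always using points that are consecutive among those remaining on the circle. That settles this case, so from now on $n\geq j+1$, that is, $d>2j$.

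If $2\leq j\leq4$, the closed oriented $(j-2)$-manifold $\delta V$ bounds a compact oriented manifold $E$. (For $j=2$ its signed count is zero, because $k$ copies of it bound $\widetilde V$.) Capping $\widetilde V$ with $k$ copies of $-E$ gives a closed oriented manifold of dimension 1, 2 or 3, which bounds some $\widetilde U$. Introduce corners along the copies of $\partial E$ and identify the $k$ copies of $E$ to obtain $U$.

Gluing $U$ to $Z\setminus B_\rho$ along collars of $V$ gives an abstract $\Z_k$-manifold $W$, which we now embed. Multiplying the inclusion of $Z\setminus B_\rho$ by a cutoff function gives a smooth map $h:W\to\R^d$ equal to the inclusion outside a compact set $F\subset W$. Each point of $W$ has a neighborhood with an injective immersion $\varphi$ into a Euclidean space. Indeed, at the Bockstein we can send the point with collar coordinates $(z,s)$ on the $i$-th sheet to $(z,se_i)\in\R^{j-1}\times\R^k$. Choose finitely many such maps $\varphi_\alpha$, and smooth functions $\psi_\alpha$ compactly supported in their domains, so that the sets $\{\psi_\alpha>0\}$ cover $F$. Then $u:=(\psi_\alpha,\psi_\alpha\varphi_\alpha)_\alpha:W\to\R^q$ has compact support, and $(h,u):W\to\R^d\times\R^q$ is an injective immersion.

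For a linear map $\Lambda:\R^q\to\R^d$, the map $h+\Lambda u$ is an injective immersion unless $\xi'+\Lambda\xi''=0$ for some nonzero secant or tangent vector $(\xi',\xi'')$ of $(h,u)$. These vectors are parametrized by finitely many manifolds of dimension at most $2j$. For each vector, the equation has no solution if $\xi''=0$, and imposes $d>2j$ independent conditions on $\Lambda$ otherwise. By Sard's theorem, $h+\Lambda u$ is an injective immersion for almost every $\Lambda$. It equals the inclusion of $Z$ outside a compact set, so it is also proper.
\end{proof}

Let $Y\subset\R^\ell$ be a finite simplicial complex whose closed simplices are smoothly embedded. A \emph{$\Z_k$-submanifold along $Y$} will mean a $\Z_k$-submanifold $Z$ of codimension $n$ of an open neighborhood of $Y$, transverse to every open simplex of $Y$. Such a $Z$ misses $Y^{n-1}$ and meets each $n$-simplex in a finite set. The signed counts define a simplicial cochain $c_Z\in C^n(Y,\Z_k)$.

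\begin{pro}[Extension]\label{p:extend}
Let $Y_0\subset Y$ be a subcomplex containing all simplices of dimension greater than $n+j_n$. Let $Z_0$ be a $\Z_k$-submanifold along $Y_0$ such that $c_{Z_0}$ is the restriction of a cocycle $c\in C^n(Y,\Z_k)$. Then there is a $\Z_k$-submanifold $Z$ along $Y$ which coincides with $Z_0$ near $Y_0$ and has $c_Z=c$.
\end{pro}

\begin{proof}
Adding simplices in order of dimension, we may assume that $Y\setminus Y_0$ is a single open simplex $e$, of dimension $d=n+j$ with $j\leq j_n$. Since $Z_0$ is transverse to the proper faces of $e$, we can shrink the neighborhood on which it is defined so that it is transverse to $e$. Identify $e$ with $\R^d$. Then $Z_0\cap e$ is a $\Z_k$-submanifold of the complement of a compact set.

There is a $\Z_k$-submanifold $W$ of $e$ which coincides with $Z_0\cap e$ outside a compact set. Indeed, if $j\leq0$ then $Z_0$ misses $\partial e$; take $W$ empty for $j<0$, and finite with signed count $c(e)$ for $j=0$. If $j\geq1$, apply Lemma \ref{l:fill} to a large sphere transverse to $Z_0\cap e$. When $j=1$, the part of $Z_0\cap\bar e$ outside this sphere is a compact one-dimensional $\Z_k$-manifold with boundary. So the signed count on the sphere is $\pm c(\partial e)=0$ mod $k$, as the lemma requires.

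It remains to thicken $W$. Fix $\rho$ so large that $W$ and $Z_0\cap e$ coincide near $e\setminus B_\rho$ in $e$, and take a tubular neighborhood $e\times\R^{\ell-d}$ of $e$ in $\R^\ell\setminus Y_0$. On it choose a smooth function $\lambda$ equal to 0 near $\overline B_\rho\times\{0\}$ and to 1 outside a compact set. Put $\phi(x,y):=(x,\lambda(x,y)y)$, and extend $\phi$ to $\R^\ell$ by the identity. This map is the identity on $e$ and near $Y_0$, so it is transverse to $Z_0$ near $Y\setminus B_\rho$. Define
\[
Z:=\phi^{-1}(Z_0)\ \text{ near }Y\setminus B_\rho,\qquad Z:=W\times\R^{\ell-d}\ \text{ near }\overline B_\rho .
\]
These two compact sets meet in $\partial B_\rho$. Near it $\phi(x,y)=(x,0)$, so the definitions agree there. On small enough neighborhoods they therefore define a $\Z_k$-submanifold along $Y$, with $Z\cap e=W$.
\end{proof}

\begin{remark}
One may wish to require, in addition, that the $k$ tangent half-spaces at each point of the Bockstein be distinct. Theorem \ref{t:1} also holds with this convention. The property passes to transverse preimages. In Lemma \ref{l:fill} it suffices to include among the vectors $(\xi',\xi'')$ the differences of inward vectors to two sheets at a common point, which form families of dimension $(j-1)+(j+1)=2j$.
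\end{remark}

\section{Geometric measure theory propositions}\label{s:GMT}

The first proposition is the mod $k$ form of the initial step of \cite[Proposition 4.1]{ABCD}. We prove it by the usual scheme of approximating the current and then deforming the error.

\begin{pro}[Simplicial approximation]\label{p:simplicial}
Let $T$ be an $m$-dimensional integral cycle mod $k$ in $\M$ and let $\eta>0$. There are a smooth triangulation $\K$ of $\M$, a simplicial cycle $P$ mod $k$ of $\K$, and an integral current $S$ mod $k$ in $\M$ with
\[
\Mass(P)\leq\Mass(T)+\eta,\qquad T=P+\partial S,\qquad \Mass(S)\leq\eta.
\]
\end{pro}

\begin{proof}
Use a smooth triangulation to identify $\M$ with a polyhedron in some $\R^q$, and fix a piecewise linear retraction onto it from a compact neighborhood \cite[Chapter 3]{RS}. Masses in $\M$ still refer to the Riemannian metric, and are comparable to Euclidean masses. Let $0<\mu<1$; the constants $C$ below do not depend on $\mu$.

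Take a rectifiable representative of $T$ with the same mass. Up to a remainder of mass at most $\mu$, it is the sum of its restrictions to finitely many disjoint compact sets with the following property. Each lies in a relatively open subset of an open simplex on which the Riemannian norm is within a factor $1+\mu$ of a constant Euclidean norm. Apply (F1) to each piece, in the affine span of its simplex with that norm. Summing gives $T=P_0+R+\partial S_0$ in $\M$, with $P_0$ polyhedral and
\[
\Mass(P_0)\leq(1+\mu)^{2m}(\Mass(T)+\mu),\qquad \Mass(R)+\Mass(S_0)\leq C\mu .
\]
Modulo $k$, the boundary $\partial R=-\partial P_0$ is polyhedral. Apply (F2) with $h$ small and retract onto $\M$. This gives $R=P_1+\partial S_1$ mod $k$ in $\M$, with $P_1$ polyhedral and $\Mass(P_1)+\Mass(S_1)\leq C\mu$. The polyhedral cycle $P:=P_0+P_1$ is simplicial in some linear subdivision $\K$ \cite[Chapter 2]{RS}. Take $S:=S_0+S_1$ and $\mu$ small.
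\end{proof}

\begin{lem}[Averaging]\label{l:average}
Let $Z'$ be a compact subset of a $\Z_k$-submanifold of codimension $n$ of an open set in $\R^\ell$. There is a constant $C$ such that, for every open $U\subset\M$ and every locally Lipschitz $g:U\to\R^\ell$,
\[
\int_{B_1}\Ha^m\big((g+v)^{-1}(Z')\big)\,dv\leq C\int_U|dg|^n .
\]
\end{lem}

\begin{proof}
The set $Z'$ is covered by finitely many rotated graphs of Lipschitz maps $\gamma:\R^{\ell-n}\to\R^n$, so it suffices to treat one graph. Split $g=(g',g'')$ and $v=(v',v'')$ accordingly. For fixed $v'$, the preimage of the graph under $g+v$ is the level set at $v''$ of
\[
U\ni x\mapsto\gamma(g'(x)+v')-g''(x)\in\R^n .
\]
The Jacobian of this map is at most $C|dg|^n$. Integrate in $v''$ using the coarea formula \cite[3.2.11, 3.2.22]{Fed}, and then over $|v'|<1$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:proof}

Fix a small $\eta>0$ and take $\K$ and $P$ from Proposition \ref{p:simplicial}. Orient the $m$-simplices so that $P=\sum\theta_\sigma\cur\sigma$ with integers $0\leq\theta_\sigma\leq k/2$. Then $\Mass(P)=\sum\theta_\sigma\Ha^m(\sigma)$. We treat two cases together:
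\begin{itemize}
\item[(a)] $n\geq\min\{5,m+1\}$, and we set $A:=\K^{m-5}$;
\item[(b)] $\tau$ is represented by a $\Z_k$-submanifold $N$ of $\M$, and we set $A:=\emptyset$.
\end{itemize}
In each case we construct a $\Z_k$-submanifold $\Sigma$ of $\M\setminus A$ satisfying (1) and (2).

\medskip
\noindent\textbf{Step 1: the dual skeleton.}
Let $\K'$ be the barycentric subdivision of $\K$. Its vertices are the barycenters $\hat\sigma$ of the simplices $\sigma$ of $\K$, and we write $x=(x_\sigma)_\sigma$ for the barycentric coordinates of $x\in\M$ in $\K'$. A nonzero nonnegative vector $y$ supported on the vertices of one simplex of $\K'$ determines the point $[y]:=y/\sum y_\sigma$ of $\M$.

Let $x''$ be the vector that keeps the coordinates of $x$ with $\dim\sigma\geq m$ and has the others equal to zero. Similarly, let $x'$ keep those with $\dim\sigma<m$ and $\sigma\not\subset A$. Put $t=t(x):=\sum x''_\sigma$. Then
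\[
\K^{m-1}=\{t=0\},\qquad A=\{x'=x''=0\}.
\]
On a top-dimensional simplex of $\K'$, the function $t$ is the sum of $n+1$ of the $m+n+1$ barycentric coordinates. So $\{t<s\}$ has volume at most $Cs^{n+1}$, and
\begin{equation}\label{e:integrable}
\int_\M t^{-n}<\infty .
\end{equation}
Consider the subcomplexes of $\K'$
\[
L:=\{x=x''\}\ \subset\ D:=\{x=x'+x''\},
\]
and the projection $b:\M\setminus\K^{m-1}\to L$ given by $b(x):=[x'']$. In case (a) we have $\dim D=n+\min\{4,m\}$, and in case (b) we have $D=\M$. The complex $L$ is the dual $n$-skeleton. The cell $\sigma^*$ dual to an $m$-simplex $\sigma$ is the union of the $n$-simplices of $L$ containing $\hat\sigma$, and we orient it by the normal orientation of $\sigma$.

Let $p$ be an interior point of an $n$-simplex of $\sigma^*$. The closure of $b^{-1}(p)$ is the cone
\[
\Gamma_p:=\{(1-s)a+sp:\ a\in\partial\sigma,\ 0\leq s\leq1\},
\]
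formed in the top simplex of $\K$ containing $p$. The map $((1-s)a+s\hat\sigma,\,p')\mapsto(1-s)a+sp'$ is a piecewise smooth chart $\operatorname{int}\sigma\times\operatorname{int}\sigma^*\to\M$ in which $b$ is the second projection. Hence $\Gamma_p$, oriented as a fiber of $b$, has the same oriented boundary as $\sigma$, and $\cur{\Gamma_p}-\cur\sigma$ bounds the $(m+1)$-simplex spanned by $\sigma$ and $p$. As $p\to\hat\sigma$, the volume of this simplex tends to zero and $\Ha^m(\Gamma_p)\to\Ha^m(\sigma)$.

Choose distinct points $p_i$ of this kind, $\theta_\sigma$ of them in each $\sigma^*$, so close to the barycenters that
\begin{equation}\label{e:cones}
\sum_i\Ha^m(\Gamma_{p_i})<\Mass(T)+2\eta,\qquad \sum_i\cur{\Gamma_{p_i}}-T=\partial S_1\ \text{ mod }k,\qquad \Mass(S_1)<2\eta
\end{equation}
for some integral current $S_1$ mod $k$ in $\M$. This remains true, with a different $S_1$, if the $p_i$ are moved slightly.

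\medskip
\noindent\textbf{Step 2: extension.}
Embed $\M$ smoothly in $\R^{\ell-1}$ and set
\[
Y:=(L\times[0,1])\cup(D\times\{1\})\subset\R^\ell,
\]
with the prisms triangulated without new vertices. In case (a), let $Y_0:=L\times\{0\}$. Let $Z_0$ consist of small disjoint $(\ell-n)$-discs crossing $L\times\{0\}$ transversally and positively at the points $(p_i,0)$, and meeting it nowhere else.

In case (b), first move $N$ by a small isotopy so that it is transverse to the simplices of $\K'$. Let $Y_0:=(L\times\{0\})\sqcup(\M\times\{1\})$. Let $Z_0$ consist of the same discs, together with the preimage of $N\times\{1\}$ under the projection of a thin tubular neighborhood of $\M\times\{1\}$.

Let $\omega\in H^n(Y,\Z_k)$ be the pullback of the Poincar\'e dual of $\tau$ under the projection $Y\to\M$. The cochain $c_{Z_0}$ represents $\omega|_{Y_0}$. Indeed, on $L\times\{0\}$ it takes the value $\theta_\sigma$ on $\sigma^*$, which is the description of the Poincar\'e dual of $[P]=\tau$ by dual cells. On $\M\times\{1\}$, in case (b), it is the intersection cocycle of $N$, and $[N]=\tau$.

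Thus any cocycle representing $\omega$ differs from $c_{Z_0}$ on $Y_0$ by the coboundary of a cochain on $Y_0$. Extending that cochain by zero and subtracting its coboundary, we obtain a cocycle on $Y$ which restricts to $c_{Z_0}$.

The simplices outside $Y_0$ have dimension at most $n+\min\{4,m\}$ in case (a), and at most $n+1$ in case (b). Both numbers are at most $n+j_n$; in case (a) this is where we use $n\geq\min\{5,m+1\}$. Proposition \ref{p:extend} therefore extends $Z_0$ to a $\Z_k$-submanifold $Z$ of an open neighborhood $X$ of $Y$.

Fix $r\in(0,1)$ with the following two properties. First, the closed $2r$-neighborhood of $Y$ lies in $X$; let $Z'$ be the compact part of $Z$ in this neighborhood. Second, for $|v|<r$ the translate $Z-v$ meets $L\times\{0\}$ transversally and positively, exactly in points $(p_i(v),0)$ so near the $(p_i,0)$ that \eqref{e:cones} holds for them. With $f_0:=(b,0)$, the oriented set
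\[
Q_v:=(f_0+v)^{-1}(Z)=\bigsqcup_i\big(\Gamma_{p_i(v)}\setminus\K^{m-1}\big)
\]
then satisfies, for every $|v|<r$,
\begin{equation}\label{e:Q}
\Ha^m(Q_v)<\Mass(T)+2\eta,\qquad \cur{Q_v}-T=\partial S_v\ \text{ mod }k,\qquad\Mass(S_v)<2\eta .
\end{equation}

\medskip
\noindent\textbf{Step 3: the map.}
Fix a smooth $\chi:\R\to[0,1]$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For $0<\kappa<1$ define
\[
f_\kappa(x):=\Big(\big[\,x''+(\kappa-t)^+x'\,\big],\ \chi(t/\kappa)\Big),\qquad x\in\M\setminus A .
\]
The vector in square brackets vanishes only on $A$, so $f_\kappa$ is well defined and locally Lipschitz. It takes values in $D\times\{1\}$ where $t\leq\kappa$, and in $L\times[0,1]$ where $t\geq\kappa$. Hence it maps into $Y$. It equals $f_0$ where $t\geq2\kappa$.

The vector in square brackets is Lipschitz in $x$, uniformly in $\kappa$, and the sum of its coordinates is at least $t$. The gradient of $\chi(t/\kappa)$ is at most $C/\kappa$ and vanishes where $t>2\kappa$. Therefore
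\begin{equation}\label{e:gradient}
|df_0|+|df_\kappa|\leq C/t\quad\text{almost everywhere},
\end{equation}
with $C$ independent of $\kappa$.

Let $\mu>0$; from now on constants do not depend on $\mu$. By \eqref{e:integrable} there is a compact set $G$, contained in the union of the open top-dimensional simplices of $\K'$, with $\int_{\M\setminus G}t^{-n}<\mu$. Fix $\kappa$ with $2\kappa<\min_Gt$. Near $G$, the map $f_\kappa$ equals $f_0$ and is smooth.

There is a smooth map $g:\M\setminus A\to\R^\ell$ with
\begin{equation}\label{e:g}
g=f_0\ \text{ near }G,\qquad |g-f_\kappa|<r,\qquad\int_{\M\setminus A}|dg-df_\kappa|^n<\mu .
\end{equation}
To obtain it, take a locally finite partition of unity $(\psi_i)_{i\geq0}$ on $\M\setminus A$ such that $\psi_0$ equals 1 near $G$ and is supported where $f_\kappa$ is smooth, while the other $\psi_i$ have compact support in charts disjoint from $G$. Keep $\psi_0f_\kappa$, mollify each $\psi_if_\kappa$ for $i\geq1$ with summably small errors in $C^0$ and $W^{1,n}$, and add the results.

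\medskip
\noindent\textbf{Step 4: averaging.}
For $|v|<r$, the map $g+v$ takes values in the $2r$-neighborhood of $Y$. Since $(x,v)\mapsto g(x)+v$ is a submersion, $g+v$ is transverse to $Z$ for almost every such $v$. For these $v$,
\[
\Sigma_v:=(g+v)^{-1}(Z)=(g+v)^{-1}(Z')
\]
is an $m$-dimensional $\Z_k$-submanifold of $\M\setminus A$. Apply Lemma \ref{l:average} to $g$ and to $f_0$, on the complements of $G$ in their domains. By \eqref{e:gradient} and \eqref{e:g},
\[
\int_{B_r}\Big(\Ha^m(\Sigma_v\setminus G)+\Ha^m(Q_v\setminus G)\Big)\,dv\leq C\mu+C\int_{\M\setminus G}t^{-n}\leq C\mu .
\]
Both $r$ and $C$ were fixed before $\mu$. So if $\mu$ is small, we can choose $v\in B_r$ such that $g+v$ is transverse to $Z$ and $\Sigma:=\Sigma_v$ satisfies
\[
\Ha^m(\Sigma\setminus G)+\Ha^m(Q_v\setminus G)\leq\eta .
\]
Near $G$ we have $g=f_0$, so $\Sigma$ and $Q_v$ coincide there as oriented submanifolds. Together with \eqref{e:Q}, this gives
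\[
\Ha^m(\Sigma)\leq\Mass(T)+3\eta,\qquad \Mass\big(\cur\Sigma-\cur{Q_v}\big)\leq\eta .
\]

In particular, $\cur\Sigma$ is a rectifiable current in $\M$. On $\M\setminus A$ its boundary is $k\cur{\delta\Sigma}$, so its boundary mod $k$ is supported in $A$. As $\Ha^{m-1}(A)=0$, (F4) shows that $\cur\Sigma$ is a cycle mod $k$. For $\eta$ small, (F3) then gives $\cur\Sigma-\cur{Q_v}=\partial S'$ mod $k$ with $\Mass(S')\leq C_0\eta^{(m+1)/m}$, where $C_0$ is the isoperimetric constant of $\M$. With $S:=S_v+S'$ we obtain
\[
\cur\Sigma-T=\partial S\ \text{ mod }k,\qquad \Mass(S)\leq2\eta+C_0\eta^{(m+1)/m}.
\]
Choosing $\eta$ small in terms of $\eps$ and $\M$ yields (1) and (2) in both cases. Case (a) is the first assertion of the theorem, and case (b) is assertion (3). \qed

\end{document}
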